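# Plane geometric spanners of maximum degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric $t$-spanner on a point set $P$ is a straight-line graph on $P$ in which any two points are joined by a path of length at most $t$ times their Euclidean distance. It is known that every finite set $P\subset\mathbb R^2$ has a plane spanner of constant dilation and maximum degree $4$, and that degree $2$ does not suffice. Whether degree $3$ suffices is a long-standing open question.

We show that it does: there is a constant $t$ such that every finite set of points in the plane has a plane $t$-spanner of maximum degree $3$. We use no Steiner points and do not assume general position. As a consequence, we obtain plane spanners of maximum degree $3$, tree-width at most $k$ and asymptotically worst-case optimal dilation $O(n/k^2)$.

## 1 Introduction

Let $P\subset\mathbb R^2$ be a finite set and $G$ a graph on $P$ whose edges are segments, weighted by their length. The *dilation* of $G$ is the maximum of $d_G(p,q)/|pq|$ over distinct $p,q\in P$. We call $G$ a *$t$-spanner* if its dilation is at most $t$. It is *plane* if no edge meets another edge or a point of $P$ in its interior. We refer to [9, 20] for surveys.

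Planarity and small degree are each well understood on their own. Plane spanners of constant dilation go back to Chew [13], and the Delaunay triangulation has dilation less than $1.998$ [21]. Das and Heffernan [14] constructed spanners of maximum degree $3$, which may have crossings. Degree $2$ is impossible, since a path or cycle through a $\sqrt n\times\sqrt n$ grid has unbounded dilation [20].

The smallest degree that can be achieved by a *plane* spanner has remained open; see [20, Open Problem 4] and [9, Problem 14]. Starting with Bose, Gudmundsson and Smid [8], a series of papers lowered the bound to $6$ [6] and then to $4$ [7]. Kanj, Perković and Türkoğlu [18] obtained degree $4$ with dilation $20$. Degree $3$ is known for points in convex position [5, 18], for grids [5, 15], and when Steiner points are allowed [5]. Recent work treats non-crossing Steiner spanners [4] and spanners with few crossings [19], but the bound for plane spanners on arbitrary point sets has stayed at $4$.

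We close this gap.

**Theorem 1.** *There is a constant $t$ such that every finite set $P\subset\mathbb R^2$ has a plane $t$-spanner of maximum degree at most $3$.*

Our starting point is the approach of Buchin, Rehs and Scheele [10] to spanners of bounded tree-width, which builds on Aronov et al. [2]. They divide the points into groups, construct a spanner only on representatives of the groups, and attach all other points by trees. The dilation is then governed by the size of the groups. We use groups of large constant size. As in [14], the spare points near a representative can then share its edges.

The difficulty is to do this without crossings. A long edge cannot always keep away from the other points, as Eppstein's fractal examples for $\beta$-skeletons illustrate [16]. It must also never separate two very close points. We therefore replace each edge between representatives by a path in a thin corridor. We then cut the remaining space into convex cells by a power diagram [3], with weights chosen so that no tight cluster of points is split. Convex partitions have been used before to construct plane trees of degree $3$ [17].

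Applying the sparsification of [2, 10] to our spanner lowers the degree in [10, Corollary 4] from $4$ to $3$.

**Corollary 2.** *For every set of $n$ points in $\mathbb R^2$ and every positive integer $k\le\sqrt n$, there is a plane spanner of maximum degree at most $3$, tree-width at most $k$ and dilation $O(n/k^2)$.*

The constant in Theorem 1 is very large, and we make no attempt to estimate it.

## 2 Preliminaries

We use constants
$$\alpha=\tfrac1{100}\gg\theta\gg\varepsilon\gg\kappa\gg\lambda\gg 1/M\gg 1/L,$$
each sufficiently small in terms of the previous ones. The letter $C$ denotes absolute constants. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\alpha,\dots,M$, but **not on $L$**. We write $O_L(\cdot)$ if they may depend on $L$ as well.

A unit vector $u$ is *good* for a set of $O(1)$ points if $|\langle p-q,u\rangle|=\Omega(|pq|)$ for all its pairs $p,q$. Every range of directions of size $\Omega(1)$ contains an open set of good directions, since each pair excludes only two short intervals. A line or ray is *clear* if its normal is good.

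A path is *taut at* a vertex $a$ if every point $y$ of the path, not necessarily a vertex, is joined to $a$ by a subpath of length $O(|ay|)$. It is *taut* if this holds at all vertices. Sorting $O(1)$ points in a good direction gives a plane taut path. We may therefore assume $|P|\ge M$.

**Lemma 3.** *Let $W$ be a finite set in a cone with apex $x$ and angle at most $2\lambda$. Suppose that $W$ has $O(1)$ points within distance $t_0$ of $x$, and $O(1)$ points at distance between $t$ and $2t$ for every $t\ge t_0$. Then $W$ can be ordered so that $x$, followed by any subsequence, is a plane taut path.*

*Proof.* For $t=t_0,2t_0,4t_0,\dots$, cut the cone orthogonally to its axis, at a distance between $t$ and $3t/2$ from $x$ and at distance $\Omega(t)$ from $W$. This gives groups of $O(1)$ points, the first of which includes $x$. Sort each group in a good direction, chosen so close to the axis that the gaps at its two cuts persist in the projection.

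This projection increases at rate $\Omega(1)$ along every edge incident to the group. Hence the path is plane, and the tautness condition holds for a vertex $a$ of the group and a point $y$ on such an edge. Any other point $y$ is separated from $a$ by a whole gap, so $|ay|=\Omega(|xa|+|xy|)$. The path up to distance $t$ from $x$ has length $O(t)$, which proves the claim. ∎

We will join nearby paths by a greedy matching; a similar step for two convex chains appears in [5]. Given a plane graph and a set of *candidate* pairs, process the pairs by increasing length. Add a pair as an edge, called a *link*, if both points currently have degree at most $2$ and the graph stays plane.

**Lemma 4.** *Let $a$ and $b$ be vertices of disjoint paths $A$ and $B$ of the graph. Suppose that the following hold in the disk of radius $K|ab|$ around $a$, where $K=O(1)$ is sufficiently large:*

- *the graph consists only of $A$ and $B$;*
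- *all vertices have degree at most $2$, and their paths are taut at them;*
- *the candidates are exactly the pairs with one vertex on each path.*

*Then, after adding the links, $a$ and $b$ are at distance $O(|ab|)$ in the graph.*

*Proof.* Some subsegment of $ab$ joins a point of $A$ to a point of $B$ through a face. By tautness, it extends along the two edges it touches to a curve of length $O(|ab|)$ from a vertex of $A$ to a vertex of $B$. The shortest homotopic curve in the face bends only at vertices, so one of its segments is a candidate. Either this segment becomes a link, or it meets an earlier link, which is no longer. In both cases a link joins $A$ and $B$ within distance $O(|ab|)$ of $a$. The claim follows by tautness. ∎

## 3 A spanner on the representatives

The construction has five steps, which we explain in Sections 3 to 5.

> **Algorithm 1** PlaneDegreeThreeSpanner($P$)
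>
> 1. Choose representatives, called *hubs*.
> 2. Construct a plane spanner $S$ on the hubs whose edges keep away from each other.
> 3. Replace the edges of $S$ by disjoint paths that start at distinct points near the hubs.
> 4. Divide the remaining space into cells and connect the points of each cell by paths.
> 5. Add links and repair the vertices of degree $4$.

### 3.1 Hubs and clusters

Let $\rho(p)$ be the smallest radius of a closed disk around $p\in P$ that contains at least $M$ points of $P$. Process the points by increasing $\rho$. Make $p$ a *hub* if all earlier hubs are farther than $2\rho(p)/\lambda^2$ from it. This is a density net in the sense of [12].

Let $\varphi(y)$ be the distance from $y\in\mathbb R^2$ to the nearest hub. Let $\nu(h)$ be the distance from a hub $h$ to the nearest other hub. Then
$$\rho(h)\le\lambda^2\nu(h)/2\quad\text{for hubs }h,\qquad \varphi(p)\le 2\rho(p)/\lambda^2\quad\text{for }p\in P.\tag{1}$$
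The second inequality implies *sparsity*: a disk of radius $O(t)$ contains $O(1)$ points $p\in P$ with $\varphi(p)=\Omega(t)$.

Every $p\in P$ within distance $\rho(h)/\lambda^2$ of a hub $h$ has $\rho(p)\ge\rho(h)/2$, since otherwise an earlier hub near $p$ would have excluded $h$. So there are $O(1)$ such points. We can thus choose $R_h\in[\rho(h)/\lambda,\,2\rho(h)/\lambda]$ so that the circle of radius $R_h$ around $h$ has distance $\Omega(R_h)$ from $P$. We take these radii algebraically independent over the coordinates of $P$.

The disk of radius $R_h$ around $h$ is the *zone* of $h$. We have $R_h\le\lambda\nu(h)$. A point $p\in P$ outside the zones has distance $\Omega(\varphi(p))$ from them.

Consider the sets $X\subset P$ outside the zones with $2\le|X|<M$ and $\operatorname{dist}(X,P\setminus X)>L\operatorname{diam}X$. Any two of them are nested or disjoint. The maximal ones are called *clusters*. A cluster containing $p$ has diameter at most $\varphi(p)/L$.

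**Lemma 5.** *If distinct points $p,q\in P$ share neither a zone nor a cluster, then $\varphi(p)=O_L(|pq|)$.*

*Proof.* If $p$ lies in a zone, this follows from the choice of its radius. Otherwise, consider the disks around $p$ of radii $(3L)^j|pq|$ for $0\le j\le M$. If the claim fails, they all avoid the zones and, by (1), contain fewer than $M$ points. Two consecutive disks then contain the same points, so $p$ and $q$ lie in a common cluster. ∎

### 3.2 The spanner $S$

Every edge $g$ of $S$ will have a designated *upper* side. Let $\Delta_g(\gamma)$ be the triangle on that side with base $g$ and base angles $\gamma$. Let $s_g(y)$ be the distance from $y$ to the nearer endpoint of $g$.

Take a Delaunay triangulation of the hubs, or the path through them if they are collinear. It is a $2$-spanner [21]. Call an edge $uv$ *flat* if it lies in a triangle $uzv$ whose angle at $z$ exceeds $\pi-\theta$, and *fat* otherwise. On both sides of a fat edge, the triangle with base angles $\theta/3$ contains no further hub. We choose its upper side arbitrarily.

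Orient a flat edge from $u$ to $v$ so that $z$ is on its right, and call its left side upper. The square on its upper side lies in the circumdisk of $uzv$ and so contains no further hub. To *expand* $uv$ means to replace it by its *children* $uz$ and $zv$. These are shorter, and their directions differ from that of $uv$ by less than $\theta$. A flat child inherits its orientation from its parent, so the flat edges form a forest.

Fix three directions at mutual angles $120^\circ$. A flat edge is *aligned* if its direction is within $\theta$ of one of them. To obtain the *chain* of an aligned edge $\ell$, start with $\ell$ and keep expanding flat edges whose direction is within $\alpha$ of $\ell$. Going down the forest, call an aligned edge a *lid* unless it was expanded in forming the chain of an ancestor lid. The polygons between the lids and their chains have disjoint interiors.

Draw a lid $\ell$ horizontally, with its upper side on top. Its chain is monotone, with slopes at most $2\alpha$ in absolute value. For a chain vertex $z$, let $\omega(z)$ be $\varepsilon$ times the length of its longest chain edge. Let $z^+$ and $z^-$ be the points at distance $\omega(z)$ above and below $z$.

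**Lemma 6.** *There is a path of length at most $(1+20\varepsilon)|\ell|$ between the ends of $\ell$, through a subsequence of the chain, with the following property. If an edge $ab$ of the path skips a chain vertex $z$, then $z^+$ lies below $a^-b^-$.*

*Proof.* Start with the upper convex hull of the points $z^-$. Its length is at most $|\ell|+\sum\omega(z)$. While some $z^+$ lies on or above an edge $a^-b^-$ that skips $z$, replace this edge by the upper hulls from $a^-$ to $z^-$ and from $z^-$ to $b^-$. The point $z^-$ was at most $2\omega(z)$ below the edge, so the length grows by at most $4\omega(z)$. Finally, move all vertices back up. The total excess is at most $7\sum\omega(z)\le20\varepsilon|\ell|$. ∎

Discard the edges of this path that make an angle greater than $\alpha/4$ with $\ell$. Their total length is at most $C\varepsilon|\ell|/\alpha^2\le|\ell|/100$. Each remaining edge is a fat chain edge or skips a vertex. In the second case we call it a *chord*. It inherits its upper side from $\ell$, and the open region between it and the chain is its *pocket*.

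The fat edges and the chords form a plane graph $S_0$. The pockets are disjoint and contain no edges or hubs. For every edge $g$ of $S_0$, the triangle $\Delta_g(\theta/3)$ contains no further hub. By Lemma 6, a point $y$ on a chain edge $c$ under a chord $ab$ satisfies:

**(D)** If $c$ is incident to neither $a$ nor $b$, then $y$ is at least $\varepsilon|c|$ below $a^-b^-$. If $c$ is incident to $a$, then $y$ is at least $\varepsilon|ay|$ below $ab$, and likewise for $b$.

Let $S$ be the greedy $2$-spanner of $S_0$ [1]. That is, process the edges $ab$ by increasing length, and keep $ab$ unless its ends are already joined by a path of length at most $2|ab|$.

**Lemma 7.** *$S$ is a plane $24$-spanner on the hubs, and:*

1. *If $g\ne f$ are edges and $y\in g$, then $\operatorname{dist}(y,f)\ge\kappa\min(s_g(y),s_f(y))$. In particular, edges at a common hub make an angle of at least $\kappa$.*
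2. *$\Delta_g(\kappa)$ meets other edges only in the endpoints of $g$.*
3. *If $y=(1-t)a+tb$ lies on an edge $ab$ and $z\ne a,b$ is a hub, then $|yz|\ge\kappa\,(\nu(z)+(1-t)\nu(a)+t\nu(b))$.*

*Proof.* **Dilation.** Expand a Delaunay edge until only lids and fat edges remain. If it was expanded in forming the chain of a lid above it, we first reach that chain and lose a factor of at most $1/\cos 3\alpha$. After that, only non-aligned edges are expanded. Starting from any one of them, the directions stay within $\theta$ of a single $120^\circ$ range, so we lose a factor of at most $1/\cos61^\circ$. Hence any hubs $p,q$ are joined by a path of lids and fat edges of length at most $6|pq|$.

By induction on length, the ends of a lid $\ell$ are at distance at most $2|\ell|$ in $S_0$. Indeed, its discarded edges can be replaced by paths of fat edges and shorter lids, at a total cost of at most $12|\ell|/100$. So $S_0$ is a $12$-spanner and $S$ is a $24$-spanner.

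Moreover, $S$ has no two edges $ab$ and $a'b'$, with $ab$ processed later, such that $|aa'|,|bb'|\le|ab|/48$. The paths from $a$ to $a'$ and from $b'$ to $b$ would already have been present, so $ab$ would have been rejected.

**Parts 1 and 2.** Say that two edges *overlap* if, for some $w>0$, they run within distance $C\kappa w$ of each other along a stretch of length $w$, and at each end of the stretch one of them ends.

Suppose part 1 fails, and put $\sigma=\min(s_g(y),s_f(y))$. Both edges extend at least $\sigma/2$ to either side of $y$ without crossing. So they make an angle of at most $C\kappa$ and overlap. Suppose part 2 fails at a point $y$ of an edge $f$. Since $f$ neither crosses $g$ nor ends inside $\Delta_g(\theta/3)$, its slope relative to $g$ is at most $C\kappa$, and it extends at least $s_g(y)/2$ to either side of $y$. Again the edges overlap.

We show that overlaps are impossible. By the greedy property, at one end of the stretch an edge $f$ ends while the other edge $g$ continues for at least $w/200$. That endpoint of $f$ lies in a triangle over $g$ with base angles $\theta/3$. Hence $g$ is a chord and $f$ is on its lower side.

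Two chords never have nearly opposite directions. So $f$ is fat or has its upper side towards $g$. In either case no hub lies between the two edges over the middle half of the stretch. The chain under $g$ runs between $f$ and $g$, possibly along $f$, so a single chain edge spans this middle half. By (D), it is at least $\varepsilon w/4$ below $g$ at the midpoint. This contradicts $\kappa\ll\varepsilon$.

**Part 3.** Assume $t\le1/2$. If $|yz|\ge\varepsilon^2|ya|$, then $\nu(z),\nu(a)\le|za|\le2|yz|/\varepsilon^2$ and $t\nu(b)\le|ya|$, so we are done.

Otherwise $ab$ is a chord. By (D), $z$ lies on or below a chain edge $c$ incident to neither $a$ nor $b$. The depth of $z$ below $ab$ is at most $2|yz|$. It is at least the sum of three terms: the gap between $ab$ and $a^-b^-$ above $z$, the value $\varepsilon|c|$, and the depth of $z$ below $c$. The last two terms give $\nu(z)\le C|yz|/\varepsilon$. Since $\omega\ge\varepsilon\nu$ and $\nu(a),\nu(b)\le|ab|$, the first gives $(1-t)\nu(a)+t\nu(b)\le C|yz|/\varepsilon$. ∎

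## 4 Replacing edges by paths

Each edge of $S$ will become a path called a *highway*. Some highway vertices will be joined to a nearby hub by a further path, called a *connector*. Both kinds of path are *routes*.

### 4.1 Ports

Let $h$ be a hub. By Ramsey's theorem, there are $\lceil1/\lambda\rceil$ points within distance $\rho(h)$ of $h$ whose connecting lines are all within angle $\lambda$ of one line, the *axis*. We call them the *core* of $h$. Let $o$ be their median along the axis.

Choose a *dividing line* through $o$ that makes an angle of at least $45^\circ$ with the axis and at least $\kappa^2$ with every edge of $S$ at $h$. This is possible because there are at most $2\pi/\kappa$ such edges.

Consider one side of the line. Sort the edges pointing to this side by decreasing angle with the half of the axis on this side. In this order, and moving away from $o$, assign every hundredth core point to an edge as its *port*.

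Later, at most two connectors will start at $h$. Their directions will differ by at least $\kappa$ from each other and from the edges at $h$. We then turn the dividing line by at most $\kappa^2/2$, so that it makes an angle of at least $10\kappa^3$ with them too. We give the connectors ports at the appropriate places in the same order. There is room to keep all ports at least ten core points away from each other and from $o$.

Let $g=hh'$ be an edge of $S$, and let $e$ be the segment between its two ports. In passing from $g$ to $e$, the point $y=(1-t)h+th'$ moves by at most $(1-t)\rho(h)+t\rho(h')$. By (1) and Lemma 7(3),
$$y\text{ moves by at most }C\lambda\varphi(y),\quad\text{provided }|yh|\ge R_h/2\text{ and }|yh'|\ge R_{h'}/2.\tag{2}$$

The *corridor* of $g$ is $\Delta_e(\lambda)$. It meets no zones other than those of $h$ and $h'$. Indeed, by Lemma 7(3) the motion sweeps over no other zone. A hub $z$ on the upper side lies outside $\Delta_g(\theta/3)$ and has $R_z\le\lambda s_g(z)$.

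### 4.2 Highways

Choose coordinates with $e=[0,1]\times\{0\}$ and the upper side on top. For $y$ outside the zones, the above gives
$$\varphi(y)=\Omega(s_e(y))\quad\text{if }y\in\Delta_e(\lambda)\setminus\Delta_e(\lambda^8).\tag{3}$$
By sparsity, we can order the points of $P$ in this region from left to right as in Lemma 3. We work from both ports, take $t_0$ to be twice the zone radius, and omit the cuts between abscissae $0.02$ and $0.98$. After a negligible shear, the middle group is sorted by abscissa.

We now choose a polyline between the ports, the *roof*. Let
$$B_1=[0.05,0.95]\times[\lambda^6,2\lambda^2],\qquad B_2=[0.1,0.9]\times[\lambda^4,\lambda^2].$$

**Case 1.** Some cluster meets $B_1$. Choose one and call it the *apex*. As $L$ is large, its points are consecutive in the order. The roof has two corners, the first and the last point of the apex.

**Case 2.** No cluster meets $B_1$, and $B_2$ contains two points of $P$ whose heights differ by a factor greater than $9$. The higher one is the *apex* and the only corner of the roof. The lower one lies under the roof.

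**Case 3.** Otherwise, some box $[0.1,0.9]\times[H/5,2H]\subset B_2$ contains no point of $P$. The only corner of the roof is $(1/2,H)$, and there is no apex.

The *tent* is the triangle over $e$ whose top lies below the first corner of the roof, at height $\lambda^7$ in Case 1 and $\lambda^5$ otherwise. The *band* is the closed region between the tent and the roof.

The highway visits, in order, the ports and the points of $P$ in the band. In Case 1 it includes the whole apex. In Case 2 it omits the apex. We make one modification. Let $ab$ be the edge that passes from the left of the top of the tent to its right. Replace $ab$ by the upper convex hull of $a$, $b$ and the points of $P$ in the tent with abscissa between them. All points of $P$ on this hull become vertices.

In Case 2, the lower of the two chosen points is in the band. So the neighbour of the apex in the order on that side lies in $B_1$ and belongs to no cluster. We join the apex to this neighbour.

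The *floor* is the upper boundary of the tent, lowered to the hull wherever the hull enters the tent. The closed region between floor and roof is the *obstacle* of the highway.

**Lemma 8.** *The highway is plane and taut, and the edge added in Case 2 does not cross it. The floor is concave. Apart from edges within an apex, all these edges lie in the obstacle. Every point of $P$ in the obstacle is a highway vertex or the apex.*

*Proof.* The two halves of the band are convex, so they contain the edges before $a$ and after $b$. If the hull has a vertex in the tent, all its slopes lie between the slopes of the two sides of the tent. It thus runs forward at rate $\Omega(1)$ in all the sorting directions, and the proof of Lemma 3 applies.

The edge of Case 2 lies in one half of the band and above the hull. The floor is locally the minimum of two concave functions, and $a,b$ are not below the top boundary of the tent, so it is concave. The last claim holds by construction. ∎

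### 4.3 Connectors

A highway vertex $x$ outside the zones is *remote* if $\varphi(x)\le\lambda^9s_e(x)$. Such a vertex is much closer to some other hub than to the ends of its highway. Its height is at most $\lambda^9s_e(x)$, so it is a hull vertex in the tent. Also $g$ is a chord, and the hub nearest to $x$ is on or below its chain.

Let $D$ be the height of $x$ above the chain, so that $D\le2\varphi(x)$. Let $c$ be the chain edge under $x$. By (D) and (2), $c$ is not incident to an end of $g$. The segment $e$ lies above the lowered chord, so $\varepsilon|c|\le D$.

Fix an endpoint $z$ of $c$. Then $\varphi(x)\le|xz|\le2D/\varepsilon$, and $zx$ makes an angle of at least $\varepsilon/2$ with $e$. A point $y\in zx$ is at height at least $\varepsilon|yz|/2$ above $c$. Hence:

**(E)** For $y\in zx$, the open disk of radius $\varepsilon|yz|/3$ around $y$ lies in the union of $\Delta_g(\kappa)$ and the pocket of $g$. It contains no hub and meets no edge of $S$ other than $g$.

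Process the remote vertices of each highway by increasing $\varphi$. Select $x$ unless a previously selected vertex of that highway is within distance $\varphi(x)/\lambda$.

A hub $z$ serves at most one selected vertex per chord. It is an inner chain vertex for at most two lids, since at most two triangles have an angle above $\pi-\theta$ at $z$. By (E), the directions of the at most two resulting segments $zx$ are separated as promised in Section 4.1. So they receive ports at $z$.

For a selected $x$, take a wedge at its port that contains $x$, with sides at angles between $\lambda/2$ and $\lambda$ from the ray to $x$. Cut it off at the floor. This region is both the *corridor* and the *obstacle* of the connector. By (E), it meets no zone other than that of $z$, and its points $y$ outside this zone satisfy $\varphi(y)=\Omega(|yz|)$. By sparsity, we can choose the sides so that their far halves have distance $\Omega(|xz|)$ from $P$.

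The connector starts at the port and visits all points of the wedge that are not on the highway, in the order of Lemma 3. We include $x$ in this order for comparison.

If some cluster contains vertices of both the connector and the highway, links will join the two routes later. Otherwise we join them now. If the last vertex $y$ of the connector precedes $x$, add $yx$. If not, take a shortest curve from $y$ to $x$ in the wedge that does not cross the connector. It stays in the far half, and one of its segments joins the two routes. Add this segment.

**Lemma 9.** *No point $y$ outside the zones is within distance $\lambda\varphi(y)$ of two corridors, unless they belong to a highway and one of its connectors.*

*Proof.* Suppose $y$ is that close to the corridor of an edge $g$. By (2), it is within $C\lambda s_g(y)$ of $g$ and at most $C\lambda\varphi(y)$ below $g$.

Suppose the same holds for another edge $f$, with $s_f(y)\le s_g(y)$. The point of $f$ nearest to $y$ lies below $g$ by Lemma 7(2). It is therefore within $C\lambda s_f(y)$ of $g$, contradicting Lemma 7(1).

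Next, suppose $y$ is close both to the corridor of $f$ and to a connector from $z$ that belongs to another edge. By (E), $\operatorname{dist}(y,f)\ge\varepsilon|yz|/4\ge\varepsilon\varphi(y)/4$. So $y$ is above $f$, and $|yz|\le C\lambda s_f(y)/\varepsilon$. By (E), the segment $yz$ does not cross $f$. Thus $z\in\Delta_f(\kappa)$, which is impossible.

Consequently, a point close to connectors of two different chords would lie in both pockets, and pockets are disjoint. Connectors of the same chord are far apart by the selection rule. ∎

Inside a zone, the corridors start at distinct ports and diverge, by the order of the ports. So they are disjoint there as well.

Near a point $y$ outside the zones, an obstacle has thickness $\Omega(\varphi(y))$, while a cluster has diameter $O(\varphi(y)/L)$. Moreover, no cluster other than the apex is near a corner of a roof, or near a point where a wedge side meets a floor, relative to its own diameter. Together with Lemma 9, this leaves four types of cluster:

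- A *free* cluster has no route vertex, and its convex hull avoids the obstacles.
- A *mixed* cluster has vertices of exactly one route, and further points on one side of its obstacle. Near the cluster, the region on this side is convex.
- The cluster lies entirely on one route.
- The cluster lies on a highway and one of its connectors, away from the sides of the wedge.

## 5 Attaching the remaining points

### 5.1 A power diagram that respects clusters

Let $U$ be the closure of the complement of the obstacles. For each highway of Case 3, glue to $U$, along the roof, a new copy of the triangle between the roof and $e$. These copies contain no points of $P$ off the roof. They only serve to remove the reflex corner of the roof.

Now $U$ is a flat surface whose only reflex corners are ports and apex points. Segments and visibility are understood within $U$. If a closed connected subset of $U$ is locally convex, then shortest curves in it are straight. We call such a set *convex*.

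There are three kinds of *site*. Each site $v$ has a set $A_v\subset U$ and a function $\pi_v$.

- For a hub $h$, the set $A_h$ is the part of $U$ over its zone, and $\pi_h(y)=|yh|^2-R_h^2$. We put $w_h=0$.
- A *root* is a mixed cluster or an apex $X$. Here $A_X$ is the part of $\operatorname{conv}X$ in $U$, without the glued triangles, and $\pi_X(y)=|yc_X|^2$. We put $w_X=0$.
- For a free cluster $X$, we have $A_X=\operatorname{conv}X$ and $\pi_X(y)=|yc_X|^2+w_X$. The weight $w_X$ is defined below.

The centre $c_X$ is a point within distance $\delta_X$ of $X$. For a cluster, $\delta_X=\operatorname{diam}X$. For a one-point apex, $\delta_X=\operatorname{dist}(X,P\setminus X)/L$. We choose the coordinates of the centres algebraically independent over the radii and the coordinates of $P$.

A point *sees* $v$ if a segment joins it to $A_v$. Let $F(y)$ be the minimum of $\pi_v(y)$ over the sites that $y$ sees. This is finite, because a shortest curve from $y$ to the union of the zones and apexes is straight. The *cell* of $v$ consists of the points that see $v$ and satisfy $\pi_v=F$.

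To define the weights, start with only the hubs and roots as sites. For each remaining free cluster $X$, compute
$$\min_{y\in A_X}\big(F(y)-|yc_X|^2\big).$$
Add the cluster with the smallest value as a site, with this value as $w_X$, and repeat. A minimising point $y$ is the *entry* of $X$, and a site that attained $F(y)$ is its *parent*.

As $L$ is large, a cluster $X$ with parent $v$ satisfies
$$w_X\ge w_v+\tfrac12\operatorname{dist}(A_X,A_v)^2.\tag{4}$$
The same estimate shows that the weights are positive and are assigned in non-decreasing order.

**Lemma 10.**

1. *The cell of $v$ contains $A_v$. If $v$ is a hub or root, then $\pi_v$ is strictly smaller than all other functions on $A_v$. For a root, this holds within distance $\Omega(L\delta_v)$ of $A_v$.*
2. *The cell of $v$ is connected. It is locally convex except at reflex corners of $U$ in $A_v$.*
3. *The entry of a free cluster $X$ is a vertex of $\operatorname{conv}X$. An equality $\pi_u(p)=\pi_v(p)$ with $p\in P$ and $u\ne v$ holds only if one site is the parent of the other and $p$ is the entry of the child.*

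*Proof.* **Part 1.** On a zone, the function of its hub is non-positive and all others are positive. On the set of a root $v$, we have $\pi_v=O(\delta_v^2)$, whereas the other centres and all zones are at distance $\Omega(L\delta_v)$. On the set of a free cluster, no earlier visible site is better, by the choice of the weight. Later sites have at least the same weight and are farther away.

**Part 2.** Let $p$ be in the cell of $v$. Follow a segment from $p$ until it first meets $A_v$, at a point $y$. Suppose it passes through a reflex corner $r\ne y$. Then $r\in A_u$ for a hub or root $u\ne v$, and both $p$ and $y$ see $u$. The affine function $\pi_v-\pi_u$ is positive at $r$ and non-positive at $y$. So it is positive at $p$, a contradiction.

Hence all points of $U$ near $p$ see $v$. Visibility is a closed condition, so near $p$ the function $F$ is the minimum of the functions that are optimal at $p$. The cell is therefore locally an intersection of $U$ with half-planes.

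It also follows that $\pi_v-F$ is convex along $py$. It is non-negative there and vanishes at both ends. So $py$ lies in the cell, and the cell is connected.

**Part 3.** The parent $v$ of $X$ is optimal at the entry, so it is visible nearby. The affine function $\pi_v-\pi_X$ thus has a local minimum on $\operatorname{conv}X$ at the entry. Since the centres are generic, the entry is a vertex.

Now suppose $\pi_u(p)=\pi_v(p)$. If $p$ is the entry of one of the two sites, replace that site by its parent. Unless we are in the stated case, the two sites are still distinct, and $p$ is the entry of neither. Assume $u$ is not an ancestor of $v$. Regard both sides as polynomials in the centres and radii. Then $\pi_v(p)$ does not involve the centre or radius of $u$, but $\pi_u(p)$ does. Indeed, for a free cluster with entry $y$, it contains the term $-2\langle c_u,p-y\rangle$. This contradicts algebraic independence. ∎

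A *cell edge* is a segment in a cell between two points of $P$, each of which is off the obstacles or is a port or apex point.

**Lemma 11.** *The interior of a cell edge meets no other cell. A cell edge meets a glued triangle at most in a port.*

*Proof.* Suppose an interior point of a cell edge of $v$ lies in the cell of $u$. Then $\pi_v-\pi_u$ has a local maximum of $0$ along the edge, so it vanishes at both endpoints. This contradicts Lemma 10(3).

Suppose a cell edge meets a glued triangle elsewhere than in a port. It cannot cross the base, so it meets both sides of the roof. Over $[0.1,0.9]$, its points outside the triangle have heights in $[H/5,2H]$. That box is empty, so the edge contains points with abscissae $0.1$ and $0.9$.

These two points see the respective ports, so $F\le0.11^2$ at both. Hence the centre or zone of the site is within distance $0.11$ of both. Such a zone has radius at most $\lambda$, by $R_h\le\lambda\nu(h)$. This is impossible. ∎

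Cell edges are thus segments in the plane that do not enter the obstacles. Outside an apex, a cell edge cannot run along a side of an obstacle, since that side ends in a convex corner of $U$ or has its ends in different cells.

The *items* of a site $v$ are the entries of its children, together with the points of $P$ in its cell that belong to no route, apex or cluster.

**Lemma 12.** *Every item $p$ of a site $v$ outside the zones satisfies $F(p)=O(\varphi(p)^2)$. Consequently $\operatorname{dist}(p,A_v)=O(\varphi(p))$.*

*Proof.* It suffices to find a curve of length $O(\varphi(p))$ in $U$ from $p$ to a zone or an apex, since a shortest such curve is straight. Walk from $p$ towards its nearest hub. If we reach a zone before entering an obstacle, we are done. Otherwise we enter an obstacle at a point $y$ with $\varphi(y)\le\varphi(p)$.

If $y$ is on a roof or on the side of a wedge, follow it towards the nearer port. By (3) or (E), this takes length $O(\varphi(y))$.

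If $y$ is on a floor, the walk leaves the convex region between $e$ and the floor and continues above $e$. No hub lies above $e$ within distance $\kappa s_e(y)/4$ of $y$, so $s_e(y)=O(\varphi(p))$. Follow the floor towards the nearer port. If a wedge is met first, follow its side, which has length $O(s_e(y))$. ∎

By sparsity, $v$ has $O(1)$ items at distance between $t$ and $2t$ from $A_v$, for every $t$. Suppose we sort items along a direction in which their projections are comparable to their distances from a starting point in $A_v$. Then the path from that point to an item $p$ has length at most a constant times their distance. All paths of items below are of this kind.

### 5.2 Cells of free clusters and roots

Let $X$ be a free cluster or a root. Its items are at distance at least $L\delta_X$ from it. We claim that, seen from $X$, they lie within $91^\circ$ of one direction.

For a free cluster, the cell is convex and lies in the half-plane where $\pi_X$ is at most the function of the parent. The entry lies on its boundary. For a mixed cluster, the cell is convex and lies on one side of a supporting line of $U$ at $X$. The only exception is a cluster on a roof of Case 3, where Lemma 11 gives the same conclusion. For an apex, vertical rays from the corners of the roof cut the cell into convex parts, which proves the claim.

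Call this direction *up*. We may turn it by at most $1^\circ$ so that vertical lines are clear for $X$. For an apex we keep the vertical direction of Section 4.2.

Let $X'$ be $X$ without its entry if $X$ is free, $X$ without its route vertices if $X$ is mixed, and $X$ itself if $X$ is an apex. We add the following edges.

1. Join $X'$ from left to right by a path with ends $l$ and $r$. For an apex, this path is already present.
2. If $X$ is free, join its entry to the nearer of its neighbours in the left-to-right order.
3. Join the items strictly to the right of $r$ by a path that starts at $r$ and is sorted in the up-right direction.
4. Join the other items by a path that starts at $l$ and is sorted in the up-left direction.

We perturb the sorting directions to avoid ties.

These edges do not cross. The two paths of items are separated by the vertical line through $r$. In each sorting direction, all items of the path come after all of $X$, so only its first edge comes near $X$. The first edge from $r$ goes to the right. The first edge from $l$ goes to the left or is within angle $O(1/L)$ of the vertical. In contrast, the edges in $X$ that are not incident to $l$ lie in a cone to the right of $l$, at angle $\Omega(1)$ from the vertical.

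The last fact also shows that the path formed by $X'$ and the two first edges is taut at the points of $X'$. The entry is the only point of $X$ on the boundary of the half-plane above, so no edge passes through it. By Lemma 11, there are no crossings with other cells.

Every item receives at most two edges from its site, and an entry receives one more from its own cluster. A point of $X'$ has at most two edges from steps 1, 3 and 4. It has at most one further edge, which goes to the entry or, for an apex, to the highway outside $X$. So all these degrees are at most $3$, and the points of a mixed cluster have degree at most $2$. Any two points $p,q$ of a free cluster are at distance $O(|pq|)$ in the graph.

### 5.3 Cells of hubs

Let $h$ be a hub. Draw three rays from $o$. One is within angle $\kappa^3$ of one half of the dividing line. The other two lie on either side of the other half, at angles between $3\kappa^3$ and $4\kappa^3$. Each of the three resulting cones has angle at most $\pi-2\kappa^3$. Two of them contain the ports and their corridors.

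In each cone, define the *level* of a point as its projection on a direction within $\kappa^3/2$ of the bisector. Level above $o$ is then comparable to distance from $o$.

For each port of a cone except the last, call the fifth core point after it a *splitter*. The corridor of such a port makes an angle of at least $\kappa/3$ with the axis. From the splitter, draw a ray whose direction is that of the corridor, turned towards the axis by an angle between $\kappa/5$ and $\kappa/4$.

We choose all level directions good, and all rays clear, for the $O(1)$ points within distance $R_h/(2\lambda)$ of $h$. These include all points of a cone whose level is at most $2R_h$ above $o$. We also avoid ties between levels and further points of $P$ on the rays. By the order of the ports, the rays and corridors diverge from each other.

Sweep each cone by increasing level. At each port or splitter $y$, end the current piece of the cell by the level segment through $y$. Two new pieces begin there, separated by the obstacle or ray of $y$. One of them contains all later ports and splitters. The level segments lie within distance $C\rho(h)/\kappa^3$ of $o$, well inside the zone.

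These cuts resolve all reflex corners of the cell. So all pieces are convex, by Lemma 10(2). In each piece, join its items by increasing level. The path starts at the point where the piece begins and ends at the next port or splitter, if there is one.

The result is a plane tree. Its paths of increasing level are taut at the points of the zone. The point $o$ and the splitters have degree at most $3$, and the other items have at most two edges in this tree. A port has degree at most $4$, counting its route.

Let $a\ne x$ be a vertex in the zone on the route from a port $x$. The obstacle has angle at least $\lambda^6/2$ at $x$, and the other angles above are at least $\kappa^3/2$. Hence:

**(Z)** The disk of radius $\lambda^8|ax|$ around $a$ meets no other obstacle and no ray, and it contains no port or splitter. It meets only pieces along one side of the obstacle of $a$. In particular, it misses every piece that ends at a port, since such a piece has rays on both sides.

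### 5.4 Links, ports and the dilation

We now add links as in Section 2. The candidates are:

- pairs in a common cluster, with one point on a route and the other not on that route;
- pairs $a,b$ in a common zone, where $a\ne x$ is on the route from a port $x$ of this zone, $b$ is on no route, and $|ab|\le\lambda^9|ax|$.

**Lemma 13.** *After adding the links, any two points $p,q$ in a common cluster or zone are at distance $O(|pq|)$ in the graph.*

*Proof.* Free clusters were treated above. In the other clusters, pairs on a common route or in $X'$ are covered by tautness. For the remaining pairs we apply Lemma 4.

Near a mixed cluster, the graph consists only of the route and the path through $X'$, by Lemma 10(1) and since $L$ is large. Near a cluster on two routes, it consists only of these routes. The degrees are at most $2$ in both cases, because the route vertices that received a third edge so far lie in no such cluster.

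Now let $p,q$ lie in a zone. Consider the tree of Section 5.3, extended by the routes. Let $y$ be the last common vertex of the paths from $o$ to $p$ and to $q$. Level increases at rate $\Omega(1)$ in the direction of every corridor. So the path from $p$ to $q$ through $y$ has length $O(|yp|+|yq|)$. This suffices if $y\in\{p,q\}$.

If $y$ is $o$ or a splitter, a clear ray from $y$ separates $p$ and $q$. Then $|yp|+|yq|=O(|pq|)$.

Let $y$ be a port. We are done unless $|pq|\le\tau|yp|$ for a suitably small $\tau=\Omega(1)$. In that case $p$ and $q$ cannot be on opposite sides of the obstacle, so exactly one of them is on its route. By (Z), Lemma 4 applies to this route and the path of the tree beside it. ∎

It remains to repair the ports of degree $4$. Let $x$ be such a port, with predecessor $y_0$ and successors $y_1,y_2$ in the tree. The angles $y_0xy_1$ and $y_0xy_2$, measured away from the obstacle, sum to less than $2\pi$. Assume the first is less than $\pi$.

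The union of the two corresponding pieces is locally convex except at $x$, so it contains the triangle $y_0xy_1$. By the level order, this triangle contains no further point of $P$. Hence no edge or link crosses $y_0y_1$. Add $y_0y_1$ and delete one edge:

- If $|xy_1|<|xy_0|$ and $y_1$ has no link, delete $xy_0$.
- Otherwise, delete $xy_1$.

Call the final graph $G$.

**Lemma 14.** *$G$ is plane and has maximum degree at most $3$. The repairs increase distances by a factor of $O(1)$.*

*Proof.* We have seen that each step preserves planarity. In a repair, the port loses an edge and one other vertex gains one.

In the first case this vertex is $y_1$, which then lies in the zone and has no link. In the second case it is $y_0$, which lies in the zone and has no link by (Z). Unused core points separate $o$, the ports and the splitters from each other. So the gaining vertex had degree at most $2$, and it is involved in no other repair.

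If the deleted edge is the longer of $xy_0$ and $xy_1$, the triangle provides a detour of at most three times its length. Otherwise $y_1$ lies in the zone and has a link. By (Z), this link leads to a vertex $a$ on the route from $x$, and $|ax|\le2|xy_1|$. The route and the link then form a detour of length $O(|xy_1|)$. ∎

**Lemma 15.** *Every $p\in P$ is joined in $G$ to some hub by a path of length $O(\varphi(p))$.*

*Proof.* For points in zones, this follows from Lemmas 13 and 14. A connector vertex, or a highway vertex that is not remote, follows its route to the nearer port. A remote vertex $p$ follows the highway to a selected vertex within distance $\varphi(p)/\lambda$ and then uses its connector. A point of a root first moves to a route vertex, within distance $O(\varphi(p))$. A point of a free cluster first moves to the entry.

It remains to consider an item $p$ of a site $v_0$. Let $v_0,v_1,\dots,v_j$ be the sequence of parents, ending at a hub or root. Put $d_i=\operatorname{dist}(A_{v_i},A_{v_{i+1}})$. By Lemma 12, following the paths of items takes us from $p$ to $v_j$ within length $O(\varphi(p)+\sum_i d_i)$.

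Let $x_i$ be the entry of $v_i$. By Lemma 12 and (1), we have $w_{v_i}\le F(x_i)=O(\rho(x_i)^2)$. Suppose $i+M<j$. One of the next $M$ entries is at distance at least $\rho(x_i)$ from $x_i$, so $d_i+\dots+d_{i+M-1}\ge\rho(x_i)/2$. By (4) and the Cauchy–Schwarz inequality,
$$w_{v_i}-w_{v_{i+M}}\ge\frac{\rho(x_i)^2}{8M}=\Omega(w_{v_i}).$$
So the weights decrease geometrically. Since $d_i\le\sqrt{2w_{v_i}}$ and $w_{v_0}\le F(p)$, we obtain $\sum_i d_i=O(\varphi(p))$.

If $v_j$ is a root, then $\varphi=O(\varphi(p))$ at its points, and we continue as in the first paragraph. ∎

We can now prove our main result.

*Proof of Theorem 1.* By Lemma 14, $G$ is plane and has maximum degree at most $3$. Let $p,q\in P$. If they share a zone or cluster, then $d_G(p,q)=O(|pq|)$ by Lemmas 13 and 14.

Otherwise, Lemmas 5 and 15 give paths of length $O_L(|pq|)$ from $p$ and $q$ to hubs $h$ and $h'$. Thus $|hh'|=O_L(|pq|)$. By Lemma 7, $S$ contains a path of length at most $24|hh'|$ between them. Each of its edges $g$ is realised in $G$ with length $O(|g|)$, by its highway and two paths inside zones. Hence $d_G(p,q)=O_L(|pq|)$. None of the constants depends on $P$. ∎

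## 6 Plane spanners of bounded tree-width

We use Theorem 3 of [10]: for $k\ge2$, a connected planar graph with $n$ vertices and at most $n+\lfloor(k-1)^2/72\rfloor$ edges has tree-width at most $k$. The following argument is that of [2, 10], applied to our spanner.

*Proof of Corollary 2.* Let $G$ be the spanner of Theorem 1 and $T$ a minimum spanning tree of $G$. Put $m=\max(1,\lfloor(k-1)^2/144\rfloor)$. Since $T$ has bounded degree, it can be cut into at most $m$ subtrees with $O(n/m)$ vertices each. Keep these subtrees and, for any two of them that are adjacent in $G$, a shortest edge between them.

The resulting graph is plane and has maximum degree at most $3$. If $m=1$, it is a tree. Otherwise it has at most $n+2m$ edges by planarity, so its tree-width is at most $k$.

Let $pq$ be an edge of $G$ that was not kept. It closes a cycle with paths in one or two subtrees and at most one kept edge between them, which is no longer than $pq$. Consider an edge of these subtrees on the cycle. Its fundamental cut in $T$ is crossed by $pq$ or by that kept edge, so its length is at most $|pq|$. The cycle therefore gives a detour of length $O(n/m)|pq|$. The dilation is thus $O(n/k^2)$. ∎

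This dilation is asymptotically worst-case optimal by [10, Theorem 2], even without the conditions on planarity and degree.

## 7 Conclusion and open questions

We have shown that $3$ is the smallest maximum degree for which every finite point set in the plane has a plane spanner of constant dilation. Degree $3$ is also compatible with the optimal trade-off between tree-width and dilation.

Our dilation is far from the value $20$ known for degree $4$ [18]. What is the smallest dilation that can be guaranteed with degree $3$? We have also not analysed the running time. The degree-$4$ spanners of bounded width in [10, 11] can be computed in $O(n\log n)$ time. Is the same possible for degree $3$?
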